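# Optimal Convergence Time of Transmit Covariance Design in MIMO Fading Systems With Unknown Channel Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how quickly a MIMO transmitter can approach ergodic capacity when the fading distribution is unknown and channel state information is delayed. Let $\rho$ bound the received signal-to-noise ratio, and let $N_T$ and $N_R$ be the numbers of transmit and receive antennas. For fixed $N_R$, the best worst-case gap to capacity at slot $t\ge\min\{\rho,N_T\}$ is, up to constant factors,
$$\frac1t\min\Big\{\rho\sqrt t,\ \sqrt{\rho t},\ \sqrt{N_Tt},\ (\rho^2t)^{2/5},\ N_T^2\Big\}.$$
For large arrays, the optimal time to reach a small gap $\epsilon$ is $\Theta(\rho^{4/3}\epsilon^{-5/3})$, with constants independent of both $N_T$ and $N_R$. The $\epsilon^{-2}$ guarantee of existing methods is therefore suboptimal for arrays of every size. For a fixed large array with $N_R\le N_T^{0.49}$, the optimal time as $\epsilon\to0$ is $\Theta(N_RN_T^2/\epsilon)$, which exceeds the parameter count by a factor $N_R$. Finally, a second algorithm has regret $\widetilde O(T^{2/5})$ on every channel sequence, uniformly in both antenna numbers, and the exponent $2/5$ is optimal.

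## I. Introduction

A MIMO transmitter that cannot observe the current channel attains ergodic capacity with a constant transmit covariance, determined by the fading distribution [1]. That distribution is seldom known, so the covariance has to be learned from delayed channel state information at the transmitter (CSIT). Yu and Neely [2] showed that this can be done for every bounded fading distribution. The remaining question is the *convergence time*: how many slots are needed to come within $\epsilon$ of capacity? Available answers are of two kinds.

- **Bounds that tolerate large arrays.** Projected gradient [2] and matrix exponential learning [3], [4] have regret $O(\sqrt T)$ and convergence time $O(\epsilon^{-2})$. These are the optimal orders for general online convex optimization [5], which is the benchmark used in [2] and [3].
- **Bounds that use curvature.** The rate is exp-concave in the covariance, so the methods of [6], [7] give convergence time about $1/\epsilon$. They pay a factor $N_T^2$, the number of unknowns, which is prohibitive for a large array.

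This paper finds the optimal order. It includes a regime, with convergence time $\epsilon^{-5/3}$, that neither kind of bound captures.

### A. Related work and our contributions

For i.i.d. fading, Theorems 1 and 2 give matching upper and lower bounds without logarithmic factors. The closest prior results concern learning a $d$-dimensional quantum state under logarithmic loss, which resembles the case $N_R=1$, $\rho=\infty$. There, regret bounds $\widetilde O(\sqrt{dT})$ [8] and $O(d^2\log(d+T))$ [9] are known. The factor $d^2$ is shown to be necessary in [10], and a matching logarithmic lower bound is reported in [11]. These results are counterparts of the terms $\sqrt{N_Tt}$ and $N_T^2$ above. We know of no earlier bound that beats $\sqrt T$ uniformly in the dimension.

The upper bound uses leave-one-out stability [7] and its connection with effective dimension [12]. The new step bounds that dimension independently of the array, using the curvature of the boundary of the semidefinite cone. The converse uses Assouad's method [13] and, as is customary in tomography, perturbations of a multiple of the identity.

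Theorem 3 shows that the dependence on $N_R$ for fixed arrays is real. It combines the graphs of Alon, Moitra and Sudakov [14] with a real-valued version of the codes with disjoint recovery sets in [15].

For arbitrary channel sequences, Theorem 4 gives a sample path guarantee of order $\widetilde O(T^{2/5})$. Paying for instability with a log-determinant penalty is an idea of Jézéquel, Ostrovskii and Gaillard [16], extended to matrices in [9]. The penalty constructed here costs nothing per antenna.

## II. Signal model and problem formulations

### A. Signal model

Write $n=N_T\ge2$ and $r=N_R\ge1$. At slot $t=1,2,\dots$, the receiver observes $y(t)=H(t)x(t)+z(t)$, where $H(t)\in\mathbb C^{r\times n}$ and $z(t)$ is standard complex Gaussian noise. The receiver knows $H(t)$, and the transmitter learns it at the end of the slot. Inaccurate CSIT is treated in Section IV-C.

Absorb the power budget into $H(t)$, and assume $\|H(t)\|_F^2\le\rho$. In the notation of [2], $\rho=\bar PB^2$. The admissible covariances and the full-power covariances are
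$$\mathcal Q=\{Q\succeq0:\operatorname{tr}Q\le1\},\qquad \mathcal D=\{Q\in\mathcal Q:\operatorname{tr}Q=1\}.$$
The rate at slot $t$, in nats, and its gradient are
$$f_t(Q)=\log\det\big(I+H(t)QH(t)^*\big),\qquad \nabla f_t(Q)=H(t)^*\big(I+H(t)QH(t)^*\big)^{-1}H(t).$$
The gradient is positive semidefinite, with trace at most $\rho$ and rank at most $r$. In particular, the best fixed covariance can be taken in $\mathcal D$. We write $\langle A,B\rangle=\operatorname{tr}(A^*B)$, and $\|\cdot\|$ is the spectral norm.

### B. Problem formulation

A policy knows $n,r,\rho$ and chooses $Q(t)\in\mathcal Q$ from $H(1),\dots,H(t-1)$, possibly at random.

If the channels are i.i.d., let $F(Q)=\mathbb E f_1(Q)$, so that $\max_{\mathcal Q}F$ is the ergodic capacity. The minimax gap at slot $t$ is
$$\epsilon^*(t)=\inf_{\text{policies}}\ \sup_{\text{fading laws}}\ \mathbb E\Big[\max_{\mathcal Q}F-F(Q(t))\Big].$$
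Define
$$m=\min\{\rho,n\},\qquad \Lambda(t)=\min\big\{\rho\sqrt t,\ \sqrt{mt},\ (\rho^2t)^{2/5},\ n^2\big\}.$$

For an arbitrary channel sequence, the criterion is
$$\operatorname{Reg}(T)=\max_{Q\in\mathcal Q}\sum_{t=1}^T\big[f_t(Q)-f_t(Q(t))\big].$$

## III. I.i.d. fading case

**Algorithm 1.** At slot $t$, take $(\kappa,\lambda,a)$ from the applicable row below with the smallest last entry. Transmit with
$$Q(t)=\arg\max_{Q\in\mathcal D}\Big\{\sum_{s<t}f_s(Q)+\Psi(Q)\Big\},$$
where
$$\Psi(Q)=\lambda\log\det(Q+I/\kappa)+2a\operatorname{tr}\big[(Q+I/\kappa)^{1/2}\big].$$

| Row | Condition | $\kappa$ | $\lambda$ | $a$ | Bound |
|---|---|---|---|---|---|
| 1 | $\rho^2t\le1$ | $(\rho^2t)^{1/4}$ | $24$ | $0$ | $25\rho\sqrt t$ |
| 2 | $t\ge m$ | $\rho$ | $12\sqrt{rt/m}$ | $0$ | $13\sqrt{rmt}$ |
| 3 | none | $\rho$ | $12\sqrt r$ | $0$ | $12rn^2$ |
| 4 | none | $k$ | $24k$ | $k^{3/2}$ | $10^6k^2$ |

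Here $k=\max\{1,\rho,(\rho^2t)^{1/5}\}$. No constant in this paper is optimized. With $v=\min\{r,\rho^2(1+1/\kappa)^2\}$, every row satisfies
$$\kappa\ge\rho,\qquad \lambda\ge12\max\{1,\sqrt v\}.\tag{1}$$

### A. Transmit covariance updates in Algorithm 1

Each update maximizes a strictly concave function. This subsection measures how much one channel sample can affect the solution.

Fix $t$ and let $W=\sum_{s\le t}f_s+\Psi$. Let $\hat Q$ maximize $W$ over $\mathcal D$, and let $\hat Q_s$ maximize $W-f_s$. Thus $Q(t)=\hat Q_t$. Put $G_s=\nabla f_s(\hat Q)$ and $X=\hat Q+I/\kappa$.

By Fact 3 in Appendix A, $\nabla W(\hat Q)=\theta I-Z$ with $Z\succeq0$ and $Z\hat Q=0$. Work in a common eigenbasis of $\hat Q$, $X$ and $Z$, with eigenvalues $q_i$, $x_i$ and $z_i$. The diagonal entries $g_i\ge0$ of $\sum_sG_s$ satisfy
$$g_i+\lambda/x_i+a/\sqrt{x_i}+z_i=\theta,\qquad \sum_ig_i\le\rho t.\tag{2}$$
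Define a norm on $\mathbb C^{n\times n}$ by
$$\|\Delta\|_\circ^2=\sum_{s\le t}\|G_s^{1/2}\Delta G_s^{1/2}\|_F^2+\sum_{i,j}w_{ij}|\Delta_{ij}|^2,$$
$$w_{ij}=\frac{\lambda}{x_ix_j}+\frac{a}{\sqrt{x_ix_j}\,(\sqrt{x_i}+\sqrt{x_j})}+\frac{z_i}{x_j}+\frac{z_j}{x_i}.$$
The last two terms of $w_{ij}$ come from the semidefinite constraint. Let $\|\cdot\|_*$ be the dual norm, and put $\sigma_s=\|G_s\|_*$.

**Lemma 1.** For every $s\le t$, we have $\sigma_s^2\le v/\lambda$ and $f_s(\hat Q)-f_s(\hat Q_s)\le6\sigma_s^2$.

*Proof.* See Appendix B. ∎

**Lemma 2.** In every row, $\sum_s\sigma_s^2\le rn^2$. In row 4, $\sum_s\sigma_s^2\le1.4\cdot10^5k^2$.

*Proof.* See Appendix C. ∎

### B. Performance of Algorithm 1

**Theorem 1.** For every fading law, the expected gap of Algorithm 1 at slot $t$ is at most the bound in the selected row divided by $t$. Consequently, for an absolute constant $C$,
$$\epsilon^*(t)\le Cr\,\frac{\Lambda(t)}t\quad\text{if }t\ge m,\qquad\qquad \epsilon^*(t)\le C\rho^{4/5}t^{-3/5}\quad\text{if }t\ge\rho^3.$$

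*Proof.* Let $Q^{\rm opt}\in\mathcal D$ maximize $F$. By exchangeability of the samples,
$$t\,\mathbb E\big[F(Q^{\rm opt})-F(Q(t))\big]=\mathbb E\sum_{s\le t}\big[f_s(Q^{\rm opt})-f_s(\hat Q)\big]+\mathbb E\sum_{s\le t}\big[f_s(\hat Q)-f_s(\hat Q_s)\big].$$
By concavity and the optimality of $\hat Q$, the first sum is at most
$$\langle\nabla\Psi(\hat Q),\hat Q-Q^{\rm opt}\rangle\le\lambda\min\{n,\kappa,\kappa^2\}+a\sqrt\kappa.$$
This uses $\langle X^{-1},\hat Q\rangle\le\min\{n,\kappa\}$, $\langle X^{-1},Q^{\rm opt}\rangle\ge\kappa/(1+\kappa)$ and $\|X^{-1/2}\|\le\sqrt\kappa$. By Lemma 1, the second sum is at most $6\sum_s\sigma_s^2$.

Rows 1 and 2 follow from $\sigma_s^2\le v/\lambda$, with $v\le4\rho^2/\kappa^2$ and $v\le r$ respectively. Rows 3 and 4 follow from Lemma 2.

Suppose $t\ge\rho^3$. If $\rho^2t\le1$, row 1 applies and $\rho\sqrt t\le(\rho^2t)^{2/5}$. Otherwise $k^2=(\rho^2t)^{2/5}\le\rho\sqrt t$. In both cases the selected bound is at most $C\min\{\rho\sqrt t,(\rho^2t)^{2/5}\}$. This proves the second inequality, and together with rows 2 and 3 it proves the first. If instead $m\le t<\rho^3$, then $\Lambda(t)=\min\{\sqrt{mt},n^2\}$, so rows 2 and 3 suffice. ∎

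### C. Converse results

**Lemma 3.** Let $D,J$ be positive integers with $d=2DJ\le n$. Put $N=JD^2$ and $\beta=\rho/(\rho+d)$. There is a finite family of fading laws, on average over which every covariance computed from at most $t$ samples has expected gap at least
$$10^{-3}\min\{\beta^2/D,\ N/t\}.$$

*Proof.* See Appendix D. ∎

**Theorem 2.** For all $n\ge2$, $r\ge1$, $\rho>0$ and $t\ge m$,
$$\epsilon^*(t)\ge10^{-5}\Lambda(t)/t.$$
Moreover, every policy has $\mathbb E\operatorname{Reg}(t)\ge10^{-5}\Lambda(t)$ for some i.i.d. law.

*Proof.* There are three cases.

**Case 1: $\rho^2t\le1/8$.** Put $\alpha=(8t)^{-1/2}\ge\rho$. Let $H$ have a single nonzero row, equal to $\sqrt\rho\,e_1^*$ with probability $(1\pm\alpha)/2$ and to $\sqrt\rho\,e_2^*$ otherwise. Both laws have capacity at least $\frac{1+\alpha}2\log(1+\rho)$. For any $Q$, the two gaps therefore sum to at least
$$(1+\alpha)\log(1+\rho)-2\log(1+\rho/2)\ge\alpha\rho/2-\rho^2/4\ge\alpha\rho/4.$$
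The squared Hellinger distance between the laws is at most $2\alpha^2=1/(4t)$. Fact 6 gives an average gap of at least $\alpha\rho/16\ge\rho/(46\sqrt t)$.

**Case 2: $\rho^2t>1/8$ and $t\ge m^3$.** Put $y=\min\{n,(\rho^2t)^{1/5}\}>1/2$. Apply Lemma 3 with $J=1$ and $D=\max\{1,\lfloor y/2\rfloor\}$. Then $y/4\le D\le2y$ and $\beta\ge\frac15\min\{1,\rho/y\}$. We have $y^5\le\rho^2t$, and $t\ge m^3$ implies $y^3\le t$. Hence both $\beta^2/D$ and $N/t$ are at least $y^2/(50t)\ge\Lambda(t)/(50t)$.

**Case 3: $m\le t<m^3$.** Here $m>1$. Take
$$D=\max\{1,\lfloor\tfrac12\sqrt{t/m}\rfloor\},\qquad J=\lfloor\max\{m,2\}/(2D)\rfloor.$$
Then $J\ge1$, $m/2\le d\le\min\{n,2\rho\}$ and $\frac14\sqrt{t/m}\le D\le\sqrt{t/m}$. Hence $\beta\ge1/3$, and both $\beta^2/D$ and $N/t$ are at least $\sqrt{m/t}/16$.

In each case, the same family of laws gives the bound at every slot up to $t$. Summing over those slots proves the regret statement. ∎

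A covariance has only $n^2$ real parameters, so one might expect the factor $r$ in row 3 to be removable. The next lemma shows why it is not: there can be order $n^2$ separate parameters, each affecting $r$ streams at once.

**Lemma 4.** Fix $\xi>0$. If $n$ is sufficiently large and $r\le n^{1/2-\xi}$, there are $N\ge n^2/5$ isometries $U_a\in\mathbb C^{n\times r}$ and traceless Hermitian matrices $\Delta_a$ such that
$$U_a^*\Delta_bU_a=\mathbf 1\{a=b\}\,I_r\qquad(1\le a,b\le N).$$

*Proof.* See Appendix E. ∎

**Theorem 3.** Under the conditions of Lemma 4, for every $\rho>0$,
$$\frac{rn^2}{640}\le\liminf_{t\to\infty}t\,\epsilon^*(t)\le\limsup_{t\to\infty}t\,\epsilon^*(t)\le12rn^2.$$

*Proof.* The upper bound is row 3 of Theorem 1.

For the lower bound, write $Q=I/n+\Delta$ and measure every rate relative to its value at $I/n$. Put $c=(\rho/r)/(1+\rho/(rn))$. By the arithmetic-geometric mean inequality, the channel $H_a=\sqrt{\rho/r}\,U_a^*$ has relative rate
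$$\log\det(I+cU_a^*\Delta U_a)\le r\log(1+y_a),\qquad y_a=\frac cr\operatorname{tr}(U_a^*\Delta U_a)>-1.$$
Equality holds when $U_a^*\Delta U_a$ is a multiple of $I$.

Diagonalize $K=c\,(NI-\sum_aU_aU_a^*)=\sum_ik_iv_iv_i^*\succeq0$. For small $p>0$, there are admissible rank-one channels $H_1',\dots,H_n'$ with relative rates $\log(1+2npk_iv_i^*\Delta v_i)$. To obtain $H_i'$, take a suitable small multiple of $v_i^*$ as its only nonzero row.

Let $\alpha^2=1/(16pt)$. For $s\in\{\pm1\}^N$, give each $H_a$ probability $p(1+\alpha s_a)$, each $H_i'$ probability $1/(2n)$, and the zero matrix the remaining probability. For small $p$ and large $t$, this remainder is at least $1/4$. Neighboring laws then have squared Hellinger distance at most $2p\alpha^2+4p^2\alpha^2\le1/(4t)$.

Since $\operatorname{tr}\Delta\le0$, the channels $H_i'$ contribute at most $p\langle K,\Delta\rangle\le-pr\sum_ay_a$. Therefore
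$$F(Q)-F(I/n)\le pr\sum_a\phi_{s_a}(y_a),\qquad \phi_\pm(y)=(1\pm\alpha)\log(1+y)-y.$$
The function $\phi_\pm$ is maximized at $\pm\alpha$. For large $t$, the choice $\Delta=(\alpha/c)\sum_as_a\Delta_a$ is feasible and has $y_a=\alpha s_a$. It attains the displayed bound up to $C'p^2\alpha^2$, where $C'$ does not depend on $p$, $t$ or $s$.

The nonnegative functions $\psi^\pm=\phi_\pm(\pm\alpha)-\phi_\pm$ satisfy
$$\psi^++\psi^-\ge(1+\alpha)\log(1+\alpha)+(1-\alpha)\log(1-\alpha)\ge\alpha^2.$$
Fact 6 now gives an average gap of at least $prN\alpha^2/4-C'p^2\alpha^2$. Fix $p$ small enough that this is at least $prN\alpha^2/8=rN/(128t)$, and let $t\to\infty$. ∎

### D. Discussion

Theorems 1 and 2 determine the convergence time. For fixed $N_R$, and $\epsilon$ below a small constant times $\min\{1,\rho\}$, it is
$$\Theta\left(\min\left\{\frac{\min\{\rho^2,\rho,N_T\}}{\epsilon^2},\ \frac{\rho^{4/3}}{\epsilon^{5/3}},\ \frac{N_T^2}{\epsilon}\right\}\right).$$
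If $t\ge\max\{\rho^3,\rho^{-2}\}$ and $N_T\ge(\rho^2t)^{1/5}$, then $\epsilon^*(t)=\Theta(\rho^{4/5}t^{-3/5})$ with absolute constants, for every $N_R$.

The exponent has a simple interpretation. Suppose $d$ transmit directions compete for power. Estimating the covariance on them costs about $d^2$ nats. Because they share a total gain $\rho$, sampling noise among them can cost only about $\rho\sqrt{t/d}$. The smaller of these two costs is largest at $d=(\rho^2t)^{1/5}$. The remaining directions are harmless, however many there are, because correlating with them requires spending power on them.

## IV. Arbitrary fading case

Now let the channel sequence be arbitrary, subject only to $\|H(t)\|_F^2\le\rho$. Two pieces of notation are needed.

- For $G\succeq0$ and $R\in\{1,2,4,\dots\}$, the *band* $G^{(R)}$ consists of terms $R,\dots,2R-1$ of an eigenvalue expansion of $G$ in decreasing order.
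- For $S,B\succeq0$, the operator $S\odot B$ on $\mathbb C^{n\times n}$ is $\Delta\mapsto S\Delta B+B\Delta S$. It is positive semidefinite, is monotone in each argument, and has trace $2\operatorname{tr}S\operatorname{tr}B$.

Fix a horizon $T$. In this section, $R$ ranges over the powers of two not exceeding $\min\{r,T\}$, and $L$ is their number. Set
$$\ell=2+\log T,\quad \gamma=\frac{\rho}{4(1+\rho)},\quad \kappa=(\gamma^2T\ell)^{1/5},\quad \omega=\frac{\kappa^2}\gamma,\quad \eta=\frac{20\omega}\ell,\quad \tau=\frac{2000LT}\kappa.$$
Write $\bar\kappa=\max\{\kappa,1\}$. Since $\gamma\le1/4$ and $\ell^4\le64T$, we have $\omega/\ell\ge\bar\kappa/2$. Also $T/\kappa=\omega^2/\ell$. These relations give
$$\kappa^2\le T,\quad \omega\ge1,\quad \eta\ge10\bar\kappa,\quad \tau\ge1000L\omega\bar\kappa,\quad \frac T{\eta\kappa}=\frac\omega{20},\quad \frac\tau\eta=100L\omega.\tag{3}$$

**Algorithm 2.** Start with $A_0=B_0=0$ and $\Sigma_{0,R}=0$. At slot $t$, transmit with $Q(t)=\arg\max_{\mathcal D}W_{t-1}$. After observing $H(t)$:

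- Let $G_{t,R}$ be the bands of $\nabla f_t(Q(t))/\rho$, and put $G_t=\sum_RG_{t,R}$.
- Put $c_t=2/\eta$ if $\|A_{t-1}\|\le\tau$, and $c_t=0$ otherwise.
- Put $A_t=A_{t-1}+G_t$ and $B_t=A_t(A_t+\tau I)^{-1}$.
- Update the operators $\Sigma_{t,R}=\Sigma_{t-1,R}+\frac\gamma{\eta\kappa}\langle G_{t,R},\cdot\rangle G_{t,R}$.

The objective, for $t\ge0$, is
$$W_t(Q)=\sum_{s\le t}\Big[\langle G_s,Q-Q(s)\rangle-\sum_R\frac\gamma R\langle G_{s,R},Q-Q(s)\rangle^2-c_s\langle G_s,Q\rangle\Big]-\Phi(Q)-V_t(Q),$$
where
$$\Phi(Q)=\eta\operatorname{tr}\big[(Q+I/\kappa)\log(I+\kappa Q)\big],$$
$$V_t(Q)=\frac{160L}\gamma\sum_RR\log\det\big(\Sigma_{t,R}+M_{t,R}(Q)^{-1}\big),\qquad M_{t,R}(Q)=I+\frac\kappa R\,Q\odot B_t.$$

### A. Transmit covariance updates in Algorithm 2

The next lemma shows that each update is a convex program. Its size does not grow with $t$, because the sum in $W_t$ is a single quadratic function.

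**Lemma 5.** The function $W_t$ is strictly concave. On $\mathcal D$, for $t\le T$,
$$0\le\Phi\le20\omega,\qquad \|\nabla\Phi\|\le20\omega,\qquad V_t\le8L\omega,\qquad \|\nabla V_t\|\le L\omega.$$

*Proof.* By Facts 4 and 5, $\Phi$ is strictly convex and $V_t$ is convex. Clearly $\Phi\ge0$. Both $\Phi$ and $\|\nabla\Phi\|$ are at most $\eta(1+\log(1+\kappa))\le\eta\ell=20\omega$.

Next, $M_{t,R}\succeq I$ and $\sum_RR\|G_{s,R}\|_F^2\le\operatorname{tr}G_s\le1$. Hence
$$V_t\le\frac{160L}\gamma\sum_RR\operatorname{tr}\Sigma_{t,R}\le\frac{160LT}{\eta\kappa}=8L\omega.$$

Finally, put $\nu=320L^2\kappa/\gamma$. Fact 5, applied to positive semidefinite increments of $Q$, gives $0\preceq-\nabla V_t\preceq\nu(\operatorname{tr}B_t)I$. The last bound follows from
$$\nu\operatorname{tr}B_t\le\nu T/\tau\le L\omega.\tag{4}$$
∎

### B. Performance of Algorithm 2

**Lemma 6.** For $1\le t\le T$,
$$\max_{\mathcal D}W_t\le\max_{\mathcal D}W_{t-1}+\frac2{\eta\kappa}+\nu\operatorname{tr}(B_t-B_{t-1}).$$

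*Proof.* See Appendix F. ∎

**Theorem 4.** For all $n,r$ and every channel sequence with $\|H(t)\|_F^2\le\rho$, Algorithm 2 satisfies
$$\operatorname{Reg}(T)\le330\,\big(1+\log_2\min\{r,T\}\big)\,(1+\rho)^{1/5}\,\big(\rho^2T(2+\log T)\big)^{2/5}.$$

*Proof.* Fix $Q\in\mathcal D$ and put $\Delta_t=Q-Q(t)$. The eigenvalues of $\nabla f_t(Q(t))/\rho$ omitted from $G_t$ are at most $1/T$. Facts 1 and 2 therefore give
$$\frac{f_t(Q)-f_t(Q(t))}\rho\le\frac1T+\langle G_t,\Delta_t\rangle-\sum_R\frac\gamma R\langle G_{t,R},\Delta_t\rangle^2.$$
The slots with $c_t\neq0$ form an initial segment, over which $\|\sum_tG_t\|\le\tau+1$. Summing over $t$ yields
$$\frac1\rho\sum_{t\le T}\big[f_t(Q)-f_t(Q(t))\big]\le1+W_T(Q)+\frac{2(\tau+1)}\eta+\Phi(Q)+V_T(Q).$$
Since $W_0\le0$, Lemma 6 with (3) and (4) gives $W_T(Q)\le\omega/10+L\omega$. By Lemma 5 and (3), the right side is at most $250L\omega$. Finally, $\rho\omega=(4(1+\rho))^{1/5}(\rho^2T\ell)^{2/5}$. ∎

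By Theorem 2, no policy attains an exponent below $2/5$ uniformly in $N_T$, even for i.i.d. fading with one receive antenna.

### C. Extension to inaccurate CSIT

Suppose the transmitter receives only $\widetilde H(t)$, where $\|\widetilde H(t)-H(t)\|_F\le\delta$ in the normalized units. Projection onto the Frobenius ball of radius $\sqrt\rho$ does not increase the error, so assume $\|\widetilde H(t)\|_F^2\le\rho$.

The rate equals $\sum_i\log(1+s_i^2)$, where the $s_i$ are the singular values of $HQ^{1/2}$. The function $\log(1+s^2)$ is $1$-Lipschitz. By Mirsky's inequality, the $\ell_1$ distance between the singular values of two matrices is at most the nuclear norm of their difference. Replacing $H$ by $\widetilde H$ thus changes the rate by at most $\|\widetilde H-H\|_F\|Q^{1/2}\|_F\le\delta$.

It follows that Theorem 4 holds with an extra term $2\delta T$ for arbitrary errors. Theorem 1 holds with an extra gap $2\delta$ whenever the pairs $(H(t),\widetilde H(t))$ are i.i.d.

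## V. Conclusion

The minimax cost of learning the transmit covariance from delayed CSIT is determined up to constants for every fixed number of receive antennas. For large arrays, the convergence time has order $\epsilon^{-5/3}$, and the corresponding regret exponent $2/5$ is attainable on every sample path. Two questions remain open: the exact dependence on $N_R$ outside the large-array regime and the range of Theorem 3, and whether the logarithms and the factor $(1+\rho)^{1/5}$ in Theorem 4 can be removed.

## Appendix A. Linear algebra and testing facts

**Fact 1.** Let $Y\succ0$ and $Y+E\succ0$, and let $e_i$ be the eigenvalues of $Y^{-1/2}EY^{-1/2}$. Then
$$\log\det Y+\operatorname{tr}(Y^{-1}E)-\log\det(Y+E)=\sum_i\big(e_i-\log(1+e_i)\big).$$
If all $|e_i|\le1/2$, this lies between $\frac13\sum_ie_i^2$ and $\sum_ie_i^2$. If all $e_i\le\rho$, it is at least $\sum_ie_i^2/(2(1+\rho))$.

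For $Y=I+HQH^*$, $E=H\Delta H^*$ and $G=H^*Y^{-1}H$, we have $\sum_ie_i=\langle G,\Delta\rangle$ and $\sum_ie_i^2=\|G^{1/2}\Delta G^{1/2}\|_F^2$.

*Proof.* These follow from scalar inequalities for the logarithm and cyclicity of the trace. ∎

**Fact 2.** The bands of $G\succeq0$, defined in Section IV, satisfy $\|G^{(R)}\|\le(\operatorname{tr}G)/R$ and
$$\sum_R\frac{|\langle G^{(R)},\Delta\rangle|^2}R\le\|G^{1/2}\Delta G^{1/2}\|_F^2.$$
Also, $|\langle G,\Delta\rangle|^2\le\operatorname{rank}(G)\,\|G^{1/2}\Delta G^{1/2}\|_F^2$.

*Proof.* The $R$th largest eigenvalue is at most $(\operatorname{tr}G)/R$. For the other claims, apply Cauchy–Schwarz to the diagonal of $G^{1/2}\Delta G^{1/2}$ in the eigenbasis of $G$. ∎

**Fact 3.** Let $\hat Q$ maximize a differentiable concave function $W$ over $\mathcal D$. Then $\nabla W(\hat Q)=\theta I-Z$, where $\theta$ is its largest eigenvalue, $Z\succeq0$ and $Z\hat Q=0$.

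Let $X=\hat Q+I/\kappa$, and let $x_i,z_i$ be the eigenvalues of $X,Z$ in a common eigenbasis. If $Q=\hat Q+\Delta\in\mathcal D$ and $Q\preceq cX$, then
$$-\langle\nabla W(\hat Q),\Delta\rangle=\langle Z,Q\rangle\ge\frac1{2c}\sum_{i,j}\Big(\frac{z_i}{x_j}+\frac{z_j}{x_i}\Big)|\Delta_{ij}|^2.$$

*Proof.* The first claim is the KKT condition. From $Q\preceq cX$ we get $QX^{-1}Q\preceq cQ$. Since $Z\hat Q=0$,
$$c\langle Z,Q\rangle\ge\operatorname{tr}(Z\Delta X^{-1}\Delta)=\sum_{i,j}\frac{z_i}{x_j}|\Delta_{ij}|^2.$$
Now symmetrize in $i$ and $j$. ∎

**Fact 4.** Let $X,X'\succ0$ and $\Delta=X'-X$. The Bregman divergence of $\operatorname{tr}(X\log X)$ between them is at least $\langle\Delta,((X+X')\odot I)^{-1}\Delta\rangle$.

*Proof.* Let $Y$ be a point of the segment from $X$ to $X'$, with eigenvalues $y_i$. In its eigenbasis, the second derivative in direction $\Delta$ is
$$\sum_{i,j}\frac{\log y_i-\log y_j}{y_i-y_j}|\Delta_{ij}|^2\ge\sum_{i,j}\frac{2|\Delta_{ij}|^2}{y_i+y_j}=2\langle\Delta,(Y\odot I)^{-1}\Delta\rangle.$$
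Use $Y\preceq X+X'$ and integrate twice. ∎

**Fact 5.** For $\Sigma\succeq0$, the function $h(M)=\log\det(\Sigma+M^{-1})$ is convex on $M\succ0$ (see also [17]). If $M'\succeq M\succeq I$, then
$$0\le h(M)-h(M')\le\operatorname{tr}(M'-M).$$

*Proof.* By continuity, assume $\Sigma\succ0$. Then
$$h(M)=\log\det\Sigma+\log\det(M+\Sigma^{-1})-\log\det M.$$
Its second derivative in direction $E$ is $\operatorname{tr}[(M^{-1}E)^2]-\operatorname{tr}[((M+\Sigma^{-1})^{-1}E)^2]\ge0$. Moreover, $h$ is nonincreasing and $h+\log\det$ is nondecreasing. Finally, $\log\det M'-\log\det M\le\operatorname{tr}(M'-M)$. ∎

**Fact 6 (Assouad).** Let $p_s$, for $s\in\{\pm1\}^N$, be laws on a finite set. Suppose the squared Hellinger distance $\sum(\sqrt{p_s}-\sqrt{p_{s'}})^2$ is at most $1/(4t)$ whenever $s$ and $s'$ differ in one coordinate. Let $\psi_a^\pm\ge0$ be functions on $\mathcal Q$ with $\psi_a^++\psi_a^-\ge b$. If $s$ is uniform and $Q$ is computed from at most $t$ samples of $p_s$, then
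$$\mathbb E\sum_a\psi_a^{s_a}(Q)\ge Nb/4.$$

*Proof.* Squared Hellinger distance is subadditive over products, so neighboring sample laws are within total variation $1/2$. Conditioned on the other signs, the $a$th term has expectation at least $\frac b2(1-\frac12)$. ∎

## Appendix B. Proof of Lemma 1

Since $\kappa\ge\rho$, we have $H(s)XH(s)^*\preceq I+H(s)\hat QH(s)^*$. Hence $G_s\preceq X^{-1}$. The matrix $X^{1/2}G_sX^{1/2}$ therefore has norm at most $1$. It also has rank at most $r$ and trace at most $\rho(1+1/\kappa)$. Since $w_{ij}\ge\lambda/(x_ix_j)$,
$$\sigma_s^2\le\|X^{1/2}G_sX^{1/2}\|_F^2/\lambda\le v/\lambda.$$

Let $Q=\hat Q+\Delta\in\mathcal D$ satisfy $\|\Delta\|_\circ\le\sqrt\lambda/2$. Then $-X/2\preceq\Delta\preceq X/2$. We claim that
$$W(\hat Q)-W(Q)\ge\tfrac13\|\Delta\|_\circ^2.\tag{5}$$
Fact 3 with $c=3/2$ bounds the linear term. Fact 1 bounds the remainders of the rates and of $\lambda\log\det X$. For the square root, apply Fact 1 under the first integral below and evaluate the result with the second:
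$$2\operatorname{tr}X^{1/2}=\frac1\pi\int_0^\infty\log\det(I+X/u)\frac{du}{\sqrt u},$$
$$\frac1\pi\int_0^\infty\frac{u^{-1/2}\,du}{(x_i+u)(x_j+u)}=\frac1{\sqrt{x_ix_j}\,(\sqrt{x_i}+\sqrt{x_j})}.$$
Adding these contributions proves (5).

For the same $Q$, Fact 1 and $G_s\preceq X^{-1}$ give
$$f_s(\hat Q)-f_s(Q)\le\sigma_s\|\Delta\|_\circ+\|\Delta\|_\circ^2/\lambda.\tag{6}$$
Suppose also that $Q$ lies on the segment from $\hat Q$ to $\hat Q_s$. By concavity, $(W-f_s)(Q)\ge(W-f_s)(\hat Q)$. Combining this with (5), (6) and $\lambda\ge12$ gives $\|\Delta\|_\circ\le4\sigma_s$.

By (1), $4\sigma_s\le\sqrt\lambda/3$. Thus no point of the segment is at a distance in the nonempty interval $(4\sigma_s,\sqrt\lambda/2]$ from $\hat Q$. It follows that $\|\hat Q_s-\hat Q\|_\circ\le4\sigma_s$. Applying (6) at $\hat Q_s$ gives the bound $(4+16/12)\sigma_s^2\le6\sigma_s^2$. ∎

## Appendix C. Proof of Lemma 2

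**Step 1: An effective dimension bound.** Suppose matrices $G_s'$ satisfy $|\langle G_s',\Delta\rangle|^2\le R\|G_s^{1/2}\Delta G_s^{1/2}\|_F^2$ for all $\Delta$. Put $b_{ij}=\sum_s|(G_s')_{ij}|^2$. Then, for every $A\subseteq\{1,\dots,n\}$,
$$\sum_s\|G_s'\|_*^2\le R|A|^2+\sum_{(i,j)\notin A\times A}\frac{b_{ij}}{w_{ij}}.\tag{7}$$
To see this, let $u_s\in\mathbb C^{n^2}$ have entries $(G_s')_{ij}/\sqrt{w_{ij}}$, and put $S=\sum_su_su_s^*$. In the coordinates $\sqrt{w_{ij}}\,\Delta_{ij}$, the form $\|\cdot\|_\circ^2$ dominates $I+S/R$. The left side of (7) is therefore at most the trace of $S(I+S/R)^{-1}$. This matrix is dominated by both $RI$ and $S$. Bounding its diagonal entries proves (7).

By Fact 2, we may take $G_s'=G_s$, $R=r$ and $A=\{1,\dots,n\}$. This proves the first assertion.

**Step 2: One band.** Use row 4, so that $\rho\le k$ and $\rho^2t\le k^5$. Fix a power of two $R$ and take $G_s'=G_s^{(R)}$. Since $(G_s')^2\preceq(\rho/R)G_s$, we have $\sum_jb_{ij}\le\rho g_i/R$. By (2),
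$$\sum_{i,j}b_{ij}\le\frac{k^5}R,\qquad \sum_{i,j}b_{ij}(q_i+q_j)\le\frac{2\rho\theta}R.\tag{8}$$
Put $d=kR^{-4/7}$ and $A_0=\{i:z_i\le\theta/2\}$.

*Suppose $|A_0|\le d$.* Take $A=A_0$. If $j\notin A$, then $q_j=0$ and $w_{ij}\ge(24k^2+\theta/2)/x_i$. Hence, outside $A\times A$,
$$\frac1{w_{ij}}\le\frac{2(q_i+q_j)}\theta+\frac1{24k^3}.$$
By (8), the last sum in (7) is at most $4\rho/R+k^2/(24R)\le5k^2/R$.

*Suppose $|A_0|>d$.* Some $i\in A_0$ has $g_i\le\rho t/d$. Then (2) gives $\theta/2\le\rho t/d+25k^2$, so $\rho\theta\le52k^5/d$. Take $A=\{i:q_i>1/d\}$, which has at most $d$ elements. Outside $A\times A$ we have $\min\{x_i,x_j\}\le2/d$, and so
$$\frac1{w_{ij}}\le\frac{2\max\{x_i,x_j\}\sqrt{\min\{x_i,x_j\}}}a\le\frac{3(x_i+x_j)}{k^{3/2}\sqrt d}.$$
By (8), $\sum_{i,j}b_{ij}(x_i+x_j)\le106k^5/(Rd)$. The last sum in (7) is thus at most
$$\frac{318k^{7/2}}{Rd^{3/2}}=318k^2R^{-1/7}.$$

In both cases $R|A|^2\le k^2R^{-1/7}$. Therefore $\sum_s\|G_s^{(R)}\|_*^2\le319k^2R^{-1/7}$.

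**Step 3: Summing the bands.** By Minkowski's inequality,
$$\sum_s\sigma_s^2\le319k^2\Big(\sum_{j\ge0}2^{-j/14}\Big)^2\le1.4\cdot10^5k^2.$$
∎

## Appendix D. Proof of Lemma 3

Place $J$ disjoint copies of the complete bipartite graph $K_{D,D}$ on the first $d$ antennas. This graph has $N$ edges. For an edge $a=(i,j)$, let $H_{a,\pm}$ have the single nonzero row $\sqrt\rho\,u_{a,\pm}^*$, where $u_{a,\pm}=(e_i\pm e_j)/\sqrt2$. For $s\in\{\pm1\}^N$, give this channel probability
$$p_s(a,\pm)=\frac{1\pm\alpha s_a}{2N},\qquad \alpha^2=\min\Big\{\frac{\beta^2}{100D},\ \frac N{8t}\Big\}.$$

For $Q\in\mathcal Q$, define
$$p_Q(a,\pm)=\frac{1+\rho\,u_{a,\pm}^*Qu_{a,\pm}}{2N(1+\rho/d)}.$$
The graph is $D$-regular, so $p_Q$ has total mass at most $1$. Under $p_s$, the value $F(Q)$ is a constant minus $\operatorname{KL}(p_s\|p_Q)=\sum p_s\log(p_s/p_Q)$. From $\log x\le x-1$,
$$\operatorname{KL}(p_s\|p_Q)\ge\sum_a\psi_a^{s_a}(Q),\qquad \psi_a^{s_a}(Q)=\sum_\pm\Big(\sqrt{p_s(a,\pm)}-\sqrt{p_Q(a,\pm)}\Big)^2.$$
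Changing one sign moves $\sqrt{p_s}$ by squared distance $(\sqrt{1+\alpha}-\sqrt{1-\alpha})^2/N$, which lies in $[\alpha^2/N,\,2\alpha^2/N]$. Fact 6 therefore applies with $b=\alpha^2/(2N)$. Any covariance computed from at most $t$ samples has
$$\mathbb E\operatorname{KL}(p_s\|p_Q)\ge\alpha^2/8.$$

It remains to exhibit a better covariance for each law. On each copy of $K_{D,D}$, the signs form a $D\times D$ matrix $S$. Call the copy *good* if $\|S\|\le10\sqrt D$. The real unit sphere has a $1/4$-net with at most $9^D$ points, and $\|S\|\le2\max x^{\mathsf T}Sy$ over pairs of net points. By Hoeffding's inequality, a copy fails to be good with probability at most $81^De^{-12.5D}<10^{-3}$.

Let $Q_s$ be block diagonal and zero on the unused antennas. On each good copy, its block is
$$\frac1d\begin{pmatrix}I&(\alpha/\beta)S\\(\alpha/\beta)S^{\mathsf T}&I\end{pmatrix}\succeq0,$$
and on every other copy it is $I/d$. Then $Q_s\in\mathcal D$. Also $p_{Q_s}=p_s$ on good copies, and $p_{Q_s}=1/(2N)$ elsewhere. Bounding KL by the $\chi^2$ divergence gives $\mathbb E\operatorname{KL}(p_s\|p_{Q_s})\le10^{-3}\alpha^2$.

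The average gap is therefore at least $\alpha^2/8-10^{-3}\alpha^2\ge\alpha^2/10$, which proves the lemma. ∎

## Appendix E. Proof of Lemma 4

A matching is *induced* if the graph has no other edges among its vertices. We use the following result from [14, Section 2.1]. For each fixed integer $C\ge2$ and all large even $j$, there is a graph on $C^j$ vertices with edge density $1-o(1)$ whose edges can be partitioned into $O(C^j\,10.5^{2j})$ induced matchings.

Choose $C$ large in terms of $\xi$, and take the least even $j$ with $C^j\ge n$. Restrict the graph to a densest set of $n$ vertices. The result has $(1-o(1))n^2/2$ edges, partitioned into at most $n^{1+\xi}$ induced matchings.

Choose a prime $q\in[r,2r]$. Cut the matchings into pieces of exactly $q^2+rq\le2q^2$ edges, and discard the leftovers. At most $8r^2n^{1+\xi}=o(n^2)$ edges are discarded.

Fix $r$ directions in the plane $\mathbb F_q^2$. In each piece, index the edges by the $q^2$ points of the plane and the $rq$ lines in those directions. Introduce a real variable $x_a$ for each point of each piece. For large $n$ there are $N\ge n^2/5$ variables.

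Label the edge of point $a$ with $-x_a$, and the edge of line $l$ with $\sum_{b\in l}x_b$. Let $\Delta(x)$ be the real symmetric matrix with these labels on the corresponding edges and zeros elsewhere. Its diagonal is zero.

For an edge $e=(i,j)$, put $u_e=(e_i+e_j)/\sqrt2$. Within a piece, these vectors are orthonormal. Since the piece is induced, $u_e^*\Delta(x)u_{e'}$ equals the label of $e$ when $e=e'$, and equals zero for distinct edges of the piece.

Fix a point $a$. For each of the $r$ chosen lines $l$ through $a$, let $E_l$ consist of the edge of $l$ and the edges of the points of $l\setminus\{a\}$. The sets $E_l$ are pairwise disjoint, each has $q$ elements, and the labels in each sum to $x_a$.

Let $U_a$ have columns $q^{-1/2}\sum_{e\in E_l}u_e$. Then $U_a$ is an isometry and $U_a^*\Delta(x)U_a=(x_a/q)I_r$. Finally, take $\Delta_b=\Delta(x)$ with $x_b=q$ and all other variables zero. ∎

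## Appendix F. Proof of Lemma 6

Fix $Q\in\mathcal D$. Write $\hat Q=Q(t)$, $\Delta=Q-\hat Q$, $A=A_{t-1}$, $B=B_{t-1}$, and
$$\mathcal E=W_{t-1}(\hat Q)-W_{t-1}(Q)\ge0.$$
Define
$$S_R=\Sigma_{t-1,R}+M_{t-1,R}(Q)^{-1},\qquad y_R=\frac\gamma{\eta\kappa}\langle G_{t,R},S_R^{-1}G_{t,R}\rangle.$$
By (3), $y_R\le\gamma(1+2\kappa)/(\eta\kappa)=\kappa^2/(20T)+2\gamma/\eta\le1$.

The rank-one update of $\Sigma_{t-1,R}$ increases its log determinant term by $\log(1+y_R)\ge y_R/2$. Since $x/(x+\tau)$ is operator monotone, $B_t\succeq B$, and Fact 5 bounds the effect of replacing $B$ by $B_t$. Consequently,
$$W_t(Q)-W_{t-1}(\hat Q)\le\langle G_t,\Delta\rangle-\mathcal E-c_t\langle G_t,Q\rangle-\frac{80L}\gamma\sum_RRy_R+\nu\operatorname{tr}(B_t-B).$$
It therefore suffices to prove
$$\langle G_t,\Delta\rangle\le\mathcal E+c_t\langle G_t,Q\rangle+\frac{80L}\gamma\sum_RRy_R+\frac2{\eta\kappa}.\tag{9}$$
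The left side is at most $1$, so assume $\mathcal E\le1$.

**Step 1: Localization.** Put $X=\hat Q+I/\kappa$, $X'=Q+I/\kappa$ and $Y=X+X'$. Write $\nabla W_{t-1}(\hat Q)=\theta I-Z$ as in Fact 3. By Fact 4 and the convexity of $V_{t-1}$,
$$\mathcal E\ge\langle Z,Q\rangle+\eta\langle\Delta,(Y\odot I)^{-1}\Delta\rangle+\sum_{s<t}\sum_R\frac\gamma R\langle G_{s,R},\Delta\rangle^2.\tag{10}$$
The eigenvalues of $Y$ are at least $2/\kappa$. Computing in its eigenbasis gives
$$\|Y^{-1/2}\Delta Y^{-1/2}\|_F^2\le\kappa\langle\Delta,(Y\odot I)^{-1}\Delta\rangle\le\kappa/\eta\le1/9.$$
Thus $-Y/3\preceq\Delta\preceq Y/3$, which means
$$X'\preceq2X,\qquad X\preceq2X'.\tag{11}$$

**Step 2: The case $\|A\|\le\tau$.** Use (10), Cauchy–Schwarz, $Y\preceq3X'$ and $G_t^2\preceq G_t$ to get
$$\langle G_t,\Delta\rangle\le\mathcal E+\frac{2\operatorname{tr}(YG_t^2)}{4\eta}\le\mathcal E+\frac2\eta\Big(\langle G_t,Q\rangle+\frac1\kappa\Big).$$
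Since $c_t=2/\eta$, this proves (9). For the rest of the proof, assume $\|A\|>\tau$.

**Step 3: The directions that compete for power.** Write $\theta I-Z=\Gamma+E$, where $\Gamma$ is the gradient of the sum in $W_{t-1}$ and $E=-\nabla\Phi-\nabla V_{t-1}$. Each $G_{s,R}$ appears in $\Gamma$ with a coefficient in $[1/4,3/2]$, so $A/4\preceq\Gamma\preceq3A/2$. By Lemma 5 and (3),
$$\|E\|\le\zeta:=21L\omega\le\frac\tau{32\bar\kappa}.$$
In particular, $\theta\ge\tau/8$.

Let $\Pi$ project onto the eigenvectors of $Z$ with eigenvalue at most $\theta/2$. Then
$$\frac\theta2\Pi\preceq\theta I-Z+\zeta I\preceq\frac32A+2\zeta I,$$
so $\Pi\preceq24A/\tau+I/\kappa$. Apply the operator monotone function $x/(1+x)$ to both sides. Since $\frac{24x+b}{1+24x+b}\le\frac{24x}{1+x}+b$ for $x,b\ge0$, we obtain
$$\Pi\preceq48B+2I/\kappa.\tag{12}$$

**Step 4: Quadratic growth.** Work in a common eigenbasis of $\hat Q$, $X$, $Z$ and $\Pi$, with eigenvalues $q_i$, $x_i$, $z_i$ and $\pi_i$. By (11) and Fact 3 with $c=2$, the first two terms of (10) total at least $\sum_{i,j}w_{ij}'|\Delta_{ij}|^2$, where
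$$w_{ij}'=\frac\eta{3(x_i+x_j)}+\frac14\Big(\frac{z_i}{x_j}+\frac{z_j}{x_i}\Big).$$
If $\pi_i=\pi_j=1$, then $\eta/w_{ij}'\le3(q_i+q_j)+6/\kappa$. Otherwise $\max\{z_i,z_j\}\ge\tau/16$, and (3) gives
$$\eta/w_{ij}'\le64\eta(1+1/\kappa)/\tau\le2/\kappa.$$

Let $K$ be the operator that multiplies entry $(i,j)$ by $\eta/w_{ij}'$. We have shown that $K\preceq3\,\hat Q\odot\Pi+6I/\kappa$. By (11), $\hat Q\preceq2Q+I/\kappa$. Combining this with (12), $\hat Q\preceq I$ and $B\preceq I$ gives
$$K\preceq144\,\hat Q\odot B+\frac{18}\kappa I\preceq288\,Q\odot B+\frac{306}\kappa I\preceq\frac{306R}\kappa M_{t-1,R}(Q).$$
Invert this inequality and include the last sum in (10). For every $R$, the result is
$$\mathcal E\ge\frac{\eta\kappa}{306R}\langle\Delta,S_R\Delta\rangle.$$
By Cauchy–Schwarz,
$$\langle G_{t,R},\Delta\rangle\le\sqrt{306Ry_R\mathcal E/\gamma}\le\frac{\mathcal E}L+\frac{77L}\gamma Ry_R.$$
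Summing over the $L$ values of $R$ proves (9). ∎
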